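\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\pf}{\noindent Proof: }

\title{The Class Groups of Affine Dedekind Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which abelian groups are class groups of Dedekind domains finitely generated over a field. In characteristic $0$ they are the groups whose torsion subgroup embeds in some $(\Q/\Z)^r$, and all of them come from quadratic elliptic domains. In characteristic $p$ they are the groups $A$ for which some $p^eA$ has this property. We also find exactly which groups occur for curves of genus $g$ with $s$ rational punctures. In particular, a group is the group of rational points of an elliptic curve over some field iff its torsion subgroup embeds in $(\Q/\Z)^2$.
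\end{abstract}

\maketitle

\noindent
The axioms of a Dedekind domain place no restriction on its class group, but the rings built to prove this are in general far from finitely generated. This paper is about what remains true for the coordinate rings of curves.

\medskip\noindent
Terminology: A Dedekind domain is \textbf{affine} if it is the coordinate ring of a smooth, geometrically integral affine curve over a field. For an elliptic curve $E_{/k}$ with origin $O$, let $k[E]$ be the coordinate ring of $E \setminus O$. Following Rosen, we call a ring between $k[E]$ and its fraction field an \textbf{elliptic domain}; it is \textbf{finitely generated} if it is so as a $k$-algebra. The \textbf{characteristic exponent} of a field is $1$ in characteristic $0$ and is the characteristic otherwise.

The \textbf{torsion rank} of an abelian group $A$ is
\[ r(A) = \sup_{\ell \text{ prime}} \dim_{\F_\ell} A[\ell]. \]
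Thus $r(A) \leq r$ iff $A_{\tors}$ embeds in $(\Q/\Z)^r$. We write $A^{(I)}$ for the direct sum of copies of $A$ indexed by a set $I$.

\section{Introduction}

\noindent
Claborn \cite{Claborn} proved that every abelian group is the class group of a Dedekind domain, and Leedham-Green \cite{LG} obtained such a domain as the integral closure of a PID in a quadratic extension. Rosen realized all countable groups by elliptic domains \cite{Rosen76}. Clark \cite{Clark} removed the countability hypothesis and made the elliptic domain quadratic as well. Later work has treated other classes of rings, such as simple noncommutative Dedekind domains \cite{Smertnig} and rings between $\Z[X]$ and $\Q[X]$ (see \cite{CP}).

\medskip\noindent
The elliptic constructions rest on two standard facts, which we shall also use.

\medskip\noindent
Fact I. If $C_{/k}$ is a smooth projective geometrically integral curve with Jacobian $J$ and $O \in C(k)$, then $P \mapsto [P] - \deg(P)[O]$ identifies $\Pic(C \setminus O)$ with $J(k)$.

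\medskip\noindent
Fact II. If $S$ lies between a Dedekind domain $R$ and its fraction field, then $\Pic(S)$ is the quotient of $\Pic(R)$ by the classes of the primes $\mathfrak{p}$ with $\mathfrak{p}S = S$ \cite[\S 2.2]{Clark}.

\medskip\noindent
Clark makes $E(k)$ free of large rank and then imposes relations by deleting points, in general infinitely many. The resulting ring is no longer affine. Rosen \cite{Rosen73} had shown that finitely many deletions suffice for a finitely generated group, even over a number field. On the other hand, they cannot always suffice: Guralnick, Jaffe, Raskind and Wiegand \cite[\S 2]{GJRW} proved that the Picard group of a finitely generated algebra over a field has finite $n$-torsion for $n$ prime to the characteristic. We close the gap between these results.

\begin{mainthm}
Let $A$ be an abelian group, and let $F$ be a field of characteristic exponent $p$.

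\noindent a) The following are equivalent:

(i) $A$ is the class group of a Dedekind domain which is finitely generated over a field of characteristic exponent $p$.

(ii) $A$ is the class group of an affine Dedekind domain over an extension of $F$.

(iii) $r(p^eA) < \infty$ for some $e \geq 0$.

\noindent b) $A$ is the class group of a finitely generated elliptic domain iff $r(A) < \infty$. In that case the domain can be taken to be
\[ K[x,y,1/D(x)]/(y^2+xy-x^3-t) \]
for some field $K \supset F(t)$ and some nonzero $D \in K[x]$. This is the integral closure of the PID $K[x,1/D]$ in a separable quadratic extension.

\noindent c) Let $g,s \geq 1$. There is a field $K$, a smooth projective geometrically integral curve $C_{/K}$ of genus $g$ and a set $S \subset C(K)$ of $s$ points with $\Pic(C \setminus S) \cong A$ iff
\[ r(A) \leq 2g+s-1. \]
In particular, $A \cong E(K)$ for some elliptic curve over some field iff $r(A) \leq 2$.
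\end{mainthm}

\noindent
If we allow infinitely many polynomials $D$ to be inverted, the proof of b) applies to every group and gives Clark's theorem over an extension of any prescribed field. By c), every torsion-free group is a Mordell-Weil group, and so are $\Q/\Z$ and $\prod_\ell \Z/\ell\Z$. By a), an infinite-dimensional $\F_2$-vector space is the class group of an affine domain in characteristic $2$ and in no other, while $\bigoplus_n \Z/2^n\Z$ does not occur in any characteristic. Our fields are large transcendental extensions, and we prove nothing about number fields. The curves in c) are constructed in characteristic $0$; in characteristic $p$ the group $(\Z/p\Z)^2$ is not of the form $E(K)$.

\medskip\noindent
The necessity of the conditions is easy. Part b) comes from a variant of Clark's tower of function fields in which points may also be divided. The main work is in the other two parts. For a) we must produce infinite bounded $p$-groups, which no abelian variety can supply. We use curves whose genus drops under inseparable base change; for Picard groups of curves of this kind see Achet \cite{Achet}. We compute their class groups exactly by Samuel's method of logarithmic derivatives \cite{Samuel}. For c) we need Jacobians of rank zero with prescribed torsion. Here we use a theorem of Shioda \cite{Shioda} in genus one, and a theorem of Brendle, Margalit and Putman \cite{BMP} in higher genus.

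\medskip\noindent
General lemmas are collected in $\S 2$. The two constructions just described occupy $\S 3$ and $\S 4$, which are independent of each other. The Main Theorem is deduced in $\S 5$.

\section{Preliminaries}

\subsection{Abelian groups}
If $H \subset A$ is generated by $n$ elements, the exact sequence $A[\ell] \ra (A/H)[\ell] \ra H/\ell H$ gives
\begin{equation}
\label{QUOT}
r(A/H) \leq r(A)+n.
\end{equation}
A quotient of a torsion group $T$ has torsion rank at most $r(T)$, since its finite subgroups are quotients of finite subgroups of $T$. If $r(T) \leq r$, each primary part of $T$ is a sum of at most $r$ cyclic or quasicyclic groups, so $T \cong T_1 \oplus \dots \oplus T_r$ with $T_i \subset \Q/\Z$. The first lemma is a converse to (\ref{QUOT}).

\begin{lemma}
\label{LIFT}
Suppose $r(A) \leq m+n$, with $m,n \geq 0$. There is an abelian group $B$ with $r(B) \leq m$ and $\Z$-linearly independent $b_1,\dots,b_n \in B$ such that $B/\langle b_1,\dots,b_n \rangle \cong A$.
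\end{lemma}
\pf Since $\Q/\Z$ is injective, there is a homomorphism $(\alpha,\beta): A \ra (\Q/\Z)^m \times (\Q/\Z)^n$ which is injective on $A_{\tors}$. Put
\[ B = \{ (a,v) \in A \times \Q^n \mid \beta(a) = v \bmod \Z^n \}. \]
Then $B \ra A$ is onto with kernel $\Z^n$. The torsion elements of $B$ are the $(a,0)$ with $a \in A_{\tors}$ and $\beta(a) = 0$, and $\alpha$ is injective on these. \qed

\begin{lemma}
\label{SPLIT}
Let $p$ be prime and suppose $r(p^eA) < \infty$. Then
\[ A \cong A_0 \oplus \bigoplus_{j=1}^e (\Z/p^j\Z)^{(I_j)} \]
for some sets $I_j$ and some group $A_0$ with $r(A_0) < \infty$.
\end{lemma}
\pf Put $V_j = A[p] \cap p^jA$. For $1 \leq j \leq e$, choose a basis of a complement of $V_j$ in $V_{j-1}$, and write each basis vector as $p^{j-1}b$. The elements $b$ generate a direct sum $B$ of cyclic groups of orders $p,\dots,p^e$. Each element of $B[p]$ has the same height in $B$ as in $A$, so $B$ is pure. A bounded pure subgroup is a summand \cite[Lemma 7 and Theorem 7]{Kaplansky}, say $A = A_0 \oplus B$. Now $V_e \subset p^eA \subset A_0$ and $A[p] = V_e \oplus B[p]$, so $A_0[p] = V_e = (p^eA)[p]$. For $\ell \neq p$ we also have $A_0[\ell] = (p^eA)[\ell]$. Hence $r(A_0) = r(p^eA)$. \qed

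\subsection{Restrictions on the class group}

\begin{prop}
\label{BOUND}
a) Let $C_{/k}$ be a smooth projective geometrically integral curve of genus $g$, and let $S$ be a set of $s$ closed points. Then $r(\Pic(C \setminus S)) \leq 2g+s$. If $S$ contains a rational point, then $r(\Pic(C \setminus S)) \leq 2g+s-1$.

\noindent b) Let $R$ be a Dedekind domain, finitely generated over a field $k$ of characteristic exponent $p$. Then $r(p^e\Pic(R)) < \infty$ for some $e$.
\end{prop}
\pf a) The torsion of $\Pic(C)$ embeds in that of $J(\overline{k})$, which has torsion rank at most $2g$. Apply (\ref{QUOT}) to $\Pic(C)$ for the first bound, and to the group $J(k)$ of Fact I for the second.

b) We may assume that $R$ is not a field and that $k$ is algebraically closed in its fraction field $L$. Over the perfect closure of $k$ every function field in one variable has a smooth projective model. This model descends to a finite purely inseparable extension $k'/k$, so $k'L$ is the function field of a smooth projective geometrically integral curve over $k'$. Let $R'$ be the integral closure of $R$ in $k'L$, and write $[k'L:L] = p^e$. By a), $r(\Pic(R')) < \infty$. Taking norms shows that $p^e$ kills the kernel of $\Pic(R) \ra \Pic(R')$. So $(p^e\Pic(R))_{\tors} = p^e(\Pic(R)_{\tors})$ is a quotient of a subgroup of $\Pic(R')_{\tors}$. \qed

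\subsection{Generic homomorphisms}
When $B/J(k)$ is free and $J$ is an elliptic curve, the next result is the construction of \cite[\S 3]{Clark}.

\begin{prop}
\label{GENERIC}
Let $J_{/k}$ be an abelian variety with $\End_k(J) = \Z$. Let $B$ be an abelian group containing $J(k)$, with $B/J(k)$ torsion-free. Then $J(K) \cong B$ for some field $K \supset k$.
\end{prop}
\pf Let $B'$ run over the subgroups of $B$ which contain $J(k)$ and are finitely generated modulo $J(k)$. Let $W(B')$ be the $k$-scheme of homomorphisms $B' \ra J$ which are the identity on $J(k)$. A splitting $B' = J(k) \oplus \Z^N$ identifies $W(B')$ with $J^N$. A rational map from a smooth variety to $J$ is a morphism, and
\[ \Mor_k(J^N,J) = J(k) \oplus \Hom_k(J^N,J) = J(k) \oplus \Z^N. \]
So evaluation is an isomorphism $B' \ra J(k(W(B')))$.

For $B' \subset B''$, the restriction map $W(B'') \ra W(B')$ is, up to a translation, a homomorphism $J^{N''} \ra J^{N}$ given by an integer matrix of rank $N$. It is therefore surjective. Thus the fields $k(W(B'))$ form a directed system, compatibly with evaluation. Its limit $K$ satisfies $J(K) = \varinjlim B' = B$. \qed

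\subsection{From a product of curves to a curve}
Like Claborn \cite{Claborn}, we shall first obtain the desired class group in higher dimension. The following device lowers the dimension without losing finite generation.

\begin{lemma}
\label{CUT}
Let $C_0,\dots,C_m$, with $m \geq 1$, be smooth geometrically integral affine curves over $K$, and put $X = C_0 \times \dots \times C_m$. Let $\varphi_j$ be a nonconstant regular function on $C_j$. Suppose that the degrees $[K(C_j):K(\varphi_j)]$ are pairwise coprime and prime to the characteristic exponent. Then the generic fibre $C$ of
\[ \psi = (\varphi_1-\varphi_0,\dots,\varphi_m-\varphi_0): X \ra \A^m \]
is a smooth geometrically integral affine curve over $K(\A^m)$, and $\Pic(C) \cong \Pic(X)$.
\end{lemma}
\pf The map $\psi$ is flat, being the product of the flat maps $\varphi_j$ followed by a linear projection. Let $\kappa \supset K$ be any field. The fibre over $(a_1,\dots,a_m) \in \kappa^m$ is the fibre product over $\A^1_\kappa$ of the maps $\varphi_0, \varphi_1-a_1,\dots,\varphi_m-a_m$. It is flat over $\A^1_\kappa$. Its generic fibre is the spectrum of a tensor product of field extensions of pairwise coprime degrees, which is a field. So every fibre of $\psi$ is a geometrically integral curve.

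By flatness, the scheme-theoretic inverse image of a prime divisor of $\A^m$ is therefore integral. Every prime divisor of $X$ which misses $C$ arises in this way, and so is principal. Hence $\Pic(X) \ra \Pic(C)$ is an isomorphism.

Finally, $d\varphi_j \neq 0$ for each $j$, and $\psi$ is smooth except where two of the $d\varphi_j$ vanish. That locus has dimension less than $m$, so it misses $C$. \qed

\section{Free $\Z/p^e\Z$-modules as class groups}

\subsection{The curve}
Let $p$ be prime, let $q = p^e$ with $e \geq 1$, and let $F$ be any field containing $\overline{\F}_p$. Fix distinct $c_1,\dots,c_q \in \overline{\F}_p$ and indeterminates $t_1,\dots,t_q$. Put $L_0 = F(t_1,\dots,t_q)$ and
\[ \xi_i = x-c_i, \qquad h = \prod_{i=1}^q \xi_i, \qquad f(x) = xh^p + \sum_{i=1}^q t_i (h/\xi_i)^p. \]
Then $f$ is monic of degree $pq+1$, and $f' = h^p$. For a field $L \supset L_0$ put
\[ R_L = L[x,z]/(z^q-f(x)). \]

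Set $\deg x = q$ and $\deg z = pq+1$. The monomials $x^az^b$ with $0 \leq b < q$ form an $L$-basis of $R_L$, and their degrees are distinct. So each nonzero element has a degree and a leading coefficient; we call it \textbf{monic} if the latter is $1$. Under multiplication, degrees add and leading coefficients multiply. Hence $R_L$ is a geometrically integral domain with unit group $L^\times$. The valuation $-\deg$ is the only place of its fraction field over $x = \infty$, and has residue field $L$. Over $\overline{L}$ the fraction field becomes the rational field $\overline{L}(x^{1/q})$. The degree of $z$ was made large for the following reason:
\begin{equation}
\label{SMALL}
\text{every element of $R_L$ of degree at most $pq$ lies in $L[x]$.}
\end{equation}

Suppose that no $t_i$ is a $p$th power in $L$. The curve $\Spec R_L$ is smooth where $h \neq 0$. Moreover $R_L/(\xi_i) = L[z]/(z^q-\gamma t_i)$ for some $\gamma \in \overline{\F}_p^\times$, and this is a field. So $R_L$ is a Dedekind domain, the $\xi_i$ are prime elements, and $R_L[1/h]$ is an affine Dedekind domain with the same class group. The $q$th power of an ideal of $R_L$ is generated by $q$th powers, which lie in the PID $L[x]$. Hence
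\[ q \Pic(R_L) = 0. \]

For a set $I$, let $K_{q,I}(F)$ be the fraction field of the tensor product over $L_0$ of the rings
\[ L_0[y_\alpha,w_\alpha]/(w_\alpha^q-f(y_\alpha)), \qquad \alpha \in I. \]

\begin{thm}
\label{FREE}
Let $K = K_{q,I}(F)$. Then $R_K$ is a Dedekind domain, and $\Pic(R_K)$ is a free $\Z/q\Z$-module with basis the classes of the ideals $\mm_\alpha = (x-y_\alpha,z-w_\alpha)$, $\alpha \in I$.
\end{thm}

\noindent
The rest of this section proves the theorem. Since $\Pic$ commutes with directed limits of rings, we may take $I = \{1,\dots,n\}$. Put $L_\nu = L_{\nu-1}(y_\nu,w_\nu)$, so that $K = L_n$.

\subsection{Logarithmic derivatives}
A $p$-basis of $F$ together with $t_1,\dots,t_q$ is a $p$-basis of $L_0$. Since $f' \neq 0$, the extension $L_\nu/L_{\nu-1}(w_\nu)$ is finite and separable. So adjoining $w_\nu$ to the $p$-basis of $L_{\nu-1}$ gives a $p$-basis of $L_\nu$. In particular no $t_i$ is a $p$th power in $L_\nu$.

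Let $L$ be one of the $L_\nu$. Adjoining $z$ gives, in the same way, a $p$-basis $\Theta$ of the fraction field of $R_L$. Let $(\partial_\theta)_{\theta \in \Theta}$ be the dual derivations. They commute, they satisfy $\partial_\theta^p = 0$, and their common kernel is the subfield of $p$th powers. They are compatible as $\nu$ grows. Write $\partial_i = \partial_{t_i}$. Differentiating $z^q = f(x)$ gives
\[ \partial_i x = -\xi_i^{-p}, \qquad \partial_\theta x = 0 \quad (\theta \neq t_1,\dots,t_q). \]
We shall use Jacobson's identity $(\partial+u)^p = \partial^p + \partial^{p-1}(u) + u^p$ between operators, valid for a derivation $\partial$ and an element $u$ of a field of characteristic $p$.

Let $\Lambda(L)$ be the $\F_p$-vector space of tuples $(u_1,\dots,u_q)$ such that $\xi_i^pu_i$ is a polynomial in $L[x]$ of degree less than $p$ in $x$, and such that for all $i,j$,
\begin{align}
\label{CARTIER} \partial_i^{p-1}u_i + u_i^p &= 0, \\
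\label{CLOSED} \partial_ju_i &= \partial_iu_j.
\end{align}

\begin{lemma}
\label{LOG}
There is an injective homomorphism $\lambda: \Pic(R_L)[p] \ra \Lambda(L)$ such that $\lambda([\mathfrak{a}]) = (\partial_iG/G)_i$ whenever $\mathfrak{a} \subset R_L$ is an ideal and $\mathfrak{a}^p = (G)$ with $G$ monic.
\end{lemma}
\pf Replacing $\mathfrak{a}$ by an equivalent ideal multiplies $G$ by a $p$th power. So $\lambda$ is well defined and additive. Equation (\ref{CLOSED}) holds because the $\partial_i$ commute. Equation (\ref{CARTIER}) holds because the operator $\partial_i+u_i = G^{-1} \circ \partial_i \circ G$ has $p$th power zero.

Locally at each prime, $G$ is a unit times a $p$th power. Hence $\partial G/G \in R_L$ for every derivation $\partial$ preserving $R_L$. The derivation $\xi_i^p\partial_i$ preserves $R_L$, and since $G$ is monic,
\[ \deg(\xi_i^p\partial_iG) < pq + \deg G. \]
By (\ref{SMALL}), $\xi_i^p\partial_iG/G$ is a polynomial in $x$ of degree less than $p$. So $\lambda$ takes values in $\Lambda(L)$.

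Every other $\partial_\theta$, including $\partial_z$, preserves $R_L$ and lowers the degree of the monic element $G$. Since $\partial_\theta G/G \in R_L$, this forces $\partial_\theta G = 0$. Thus if $\lambda([\mathfrak{a}]) = 0$, then $G$ is a $p$th power and $\mathfrak{a}$ is principal. \qed

\begin{lemma}
\label{INTEGRAL}
Let $(u_i) \in \Lambda(L)$, and fix $i$. Let $\mathcal{O}$ be a discrete valuation ring with fraction field $L$, and let $\rho \in \mathcal{O}$ be such that $\rho\partial_i$ preserves $\mathcal{O}$. Then $\rho\,\xi_i^pu_i \in \mathcal{O}[x]$.
\end{lemma}
\pf By (\ref{CARTIER}) and Jacobson's identity, $\partial_i-u_i$ is nilpotent on $L(x)$. So $u_i = \partial_iG/G$ for some $G \in L(x)^\times$. Let $\pi$ be a uniformizer of $\mathcal{O}$, and let $\mathcal{O}'$ be the localization of $\mathcal{O}[x]$ at $(\pi)$. Then $\xi_i$ is a unit of $\mathcal{O}'$, so $\rho\partial_i$ preserves $\mathcal{O}'$. Writing $G$ as $\pi^a$ times a unit of $\mathcal{O}'$, we get $\rho u_i - \gamma \in \mathcal{O}'$, where $\gamma = a\rho\,\partial_i\pi/\pi \in L$. Therefore the polynomial $\rho\,\xi_i^pu_i - \gamma\xi_i^p$ has coefficients in $\mathcal{O}$. Its coefficient of $x^p$ is $-\gamma$. So $\gamma \in \mathcal{O}$, and the claim follows. \qed

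\subsection{Computation of $\Lambda$}

\begin{lemma}
\label{BASE}
$\Lambda(L_0) = 0$.
\end{lemma}
\pf Let $(u_i) \in \Lambda(L_0)$. Fix $i$, and put $F' = F(t_j : j \neq i)$ and $a = \xi_i^pu_i$. The derivation $\partial_i$ preserves the valuation ring of every place of $F'(t_i)/F'$, including the infinite one. By Lemma \ref{INTEGRAL}, $a \in F'[x]$. On this ring $\partial_i$ acts as $-\xi_i^{-p}\,d/dx$, so (\ref{CARTIER}) says that $a^p$ equals the coefficient of $x^{p-1}$ in $a$. Hence $a$ is constant. That coefficient is then $0$, so $a = 0$. \qed

\begin{lemma}
\label{STEP}
Let $L = L_{\nu-1}$ and $L' = L_\nu$. Write $(y,w) = (y_\nu,w_\nu)$ and $\eta_i = y-c_i$. Then $\mm_\nu^q = (x-y)$,
\[ \lambda([\mm_\nu^{q/p}]) = \delta := \left( \frac{(x-y)^{p-1}}{(\xi_i\eta_i)^p} \right)_i, \qquad \text{and} \qquad \Lambda(L') = \Lambda(L) \oplus \F_p\,\delta. \]
\end{lemma}
\pf The ring $R_{L'}/(x-y)$ is $L'[z]/(z-w)^q$, so $\mm_\nu^q = (x-y)$. Also
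\[ \partial_i(x-y) = \eta_i^{-p}-\xi_i^{-p} = (x-y)^p/(\xi_i\eta_i)^p, \]
which gives the formula for $\delta$. Clearly $\delta \notin \Lambda(L)$. Now let $(u_i) \in \Lambda(L')$.

\smallskip
Step 1: Bounding the poles in $y$. The field $L'$ is the fraction field of the copy $R' = L[y,w]$ of $R_L$. The derivation $\eta_i^p\partial_i$ preserves $R'$ and its localizations. By Lemma \ref{INTEGRAL}, $(\xi_i\eta_i)^pu_i \in R'[x]$. The derivation $\partial_i$ does not raise degrees in $L'$, so it preserves the valuation ring at infinity. By Lemma \ref{INTEGRAL} with $\rho = 1$, the coefficients of $(\xi_i\eta_i)^pu_i$ have degree at most $pq$ in $R'$. By (\ref{SMALL}), they are polynomials in $y$ of degree at most $p$. Thus
\[ u_i = u_i' + \frac{b_i}{(\xi_i\eta_i)^p}, \]
where $\xi_i^pu_i' \in L[x]$ and $b_i \in L[x,y]$ have degree less than $p$ in each variable.

The subgroup $L(x)$ of $L(x,y)$ and the subgroup of functions of negative degree in $y$ meet in $0$. Both are stable under the $\partial_j$ and under $p$th powers. So the two summands satisfy (\ref{CARTIER}) and (\ref{CLOSED}) separately. In particular $(u_i') \in \Lambda(L)$, and we may assume that all $u_i'$ are zero.

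\smallskip
Step 2: Using (\ref{CARTIER}). Fix $i$ and drop it from the notation. Write $b = \sum b_{jk}\xi^j\eta^k$, with $0 \leq j,k < p$. On $L(x,y)$ we have
\[ \partial = \partial^0 - \xi^{-p}\frac{\partial}{\partial x} - \eta^{-p}\frac{\partial}{\partial y}, \]
where $\partial^0$ acts on coefficients. The three terms commute. Equation (\ref{CARTIER}) reads
\[ \partial^{p-1}b = -\sum_{j,k} b_{p-1-j,\,p-1-k}^p \ \xi^{-pj}\eta^{-pk}. \]
Expand the left side by the multinomial theorem and compare the coefficients of $\xi^{-pj}\eta^{-pk}$, for $0 \leq j,k < p$. With $l = p-1-j-k$, we obtain
\[ -b_{p-1-j,\,p-1-k}^p = \begin{cases} (-1)^{j+k}\,\dfrac{(p-1)!}{l!}\,(\partial^0)^l\,b_{jk} & \text{if } l \geq 0, \\[4pt] 0 & \text{if } l < 0. \end{cases} \]
The case $l < 0$ shows that $b$ has no terms of total degree less than $p-1$. The case $l > 0$ then shows that it has none of total degree greater than $p-1$. The case $l = 0$ gives $b_{jk} = b_{kj}^p$. So $b_i$ is a form of degree $p-1$ in $\xi_i,\eta_i$ with coefficients in $\F_{p^2}$.

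\smallskip
Step 3: Using (\ref{CLOSED}). The coefficients of $b_i$ are killed by every derivation. Denoting partial derivatives by subscripts, we can therefore write (\ref{CLOSED}) as
\[ (y^p-c_j^p)\,b_{i,x} + (x^p-c_j^p)\,b_{i,y} = (y^p-c_i^p)\,b_{j,x} + (x^p-c_i^p)\,b_{j,y}. \]
All the $b$'s have degree less than $p$ in each variable. Hence
\[ b_{i,x} = b_{j,x}, \qquad b_{i,y} = b_{j,y}, \qquad (c_i^p-c_j^p)(b_{i,x}+b_{i,y}) = 0. \]
As $q \geq 2$ we may take $j \neq i$, so $b_{i,x}+b_{i,y} = 0$. A form of degree $p-1$ in $\xi_i,\eta_i$ with this property is a multiple of $(\xi_i-\eta_i)^{p-1}$, say $b_i = \alpha_i(x-y)^{p-1}$. Since $(\xi-\eta)^{p-1} = \sum_{j+k=p-1}\xi^j\eta^k$, Step 2 gives $\alpha_i = \alpha_i^p$. Finally $b_{i,x} = b_{j,x}$ gives $\alpha_i = \alpha_j$. So $(u_i) \in \F_p\,\delta$. \qed

\medskip\noindent
Proof of Theorem \ref{FREE}: By Lemmas \ref{LOG}, \ref{BASE} and \ref{STEP}, the classes $(q/p)[\mm_\nu]$, $1 \leq \nu \leq n$, form a basis of $\Pic(R_K)[p]$. Hence the $[\mm_\nu]$ are a basis of a free submodule of the $\Z/q\Z$-module $\Pic(R_K)$. Since $\Z/q\Z$ is self-injective, this submodule is a summand. A complement has no $p$-torsion, so it is zero. \qed

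\section{Jacobians with prescribed points}

\subsection{Prescribing the torsion}
Fix $g \geq 1$. Let $U$ be the variety of monic squarefree complex polynomials $P$ of degree $2g+1$, and put $k_0 = \C(U)$. Let $C_{/k_0}$ be the smooth projective model of $y^2 = P(x)$, with point at infinity $O$ and Jacobian $J$.

The group $\pi_1(U)$ is the braid group $\mathcal{B}$ on $2g+1$ strands, which is the mapping class group of a disk with $2g+1$ marked points. It acts on the first homology $H \cong \Z^{2g}$ of a fibre, preserving the intersection form. The standard generators $\sigma_1,\dots,\sigma_{2g}$ act by transvections
\[ \tau_i(v) = v + \langle v,v_i \rangle v_i, \]
where $v_1,\dots,v_{2g}$ is a basis of $H$. We need four known results.

\smallskip\noindent
(A) (A'Campo \cite{ACampo}) The image of $\mathcal{B}$ has finite index in $\Sp(H)$.

\noindent
(B) (Brendle-Margalit-Putman \cite[Theorem C]{BMP}) The kernel $\mathcal{I}$ of $\mathcal{B} \ra \Sp(H)$ is generated by the squares of the Dehn twists about curves surrounding an odd number of marked points.

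\noindent
(C) (\cite[\S 16]{BMS}; see also \cite[Ch. IX]{Margulis}) If $g \geq 2$, then $H^1(\Gamma',H \otimes \Q) = 0$ for every subgroup $\Gamma'$ of finite index in $\Sp(H)$.

\noindent
(D) (Shioda \cite[\S 5]{Shioda}) For $N \geq 3$, the universal elliptic curve with level $N$ structure has only finitely many points over $\C(X(N))$.

\smallskip\noindent
By (A), every subgroup of finite index in $\mathcal{B}$ acts absolutely irreducibly on $H \otimes \Q$. An endomorphism of $J$ over $\overline{k_0}$ commutes with such a subgroup, so $\End_{\overline{k_0}}(J) = \Z$.

The next lemma may be known to experts. For $g \geq 2$ its proof follows the pattern of Hain's treatment of the universal Jacobian over $\mathcal{M}_g$ \cite{Hain}.

\begin{lemma}
\label{RANKZERO}
For $N \geq 3$, put $k_N = k_0(J[N])$. Then $J(k_N)$ is a torsion group.
\end{lemma}
\pf Let $\Gamma$ be the kernel of the action of $\mathcal{B}$ on $H/NH$, and let $U_N \ra U$ be the corresponding cover. Then $k_N = \C(U_N)$.

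Suppose $g = 1$. The classifying map from $U_N$ to the modular curve $Y(N)$ is a torsor under the group $\mathbb{G}_a \rtimes \mathbb{G}_m$ of changes of Weierstrass coordinates. So $k_N$ is purely transcendental over $\C(X(N))$, and the claim follows from (D).

Suppose $g \geq 2$. We first show that $H^1(\Gamma,H \otimes \Q) = 0$. By (A), (C) and inflation-restriction, it is enough to show that every $\Gamma$-equivariant homomorphism $\phi: \mathcal{I} \ra H \otimes \Q$ is zero. By (B), it is enough to show that $\phi(T_c^2) = 0$, where $T_c$ is the twist about a curve $c$ surrounding $2a+1$ marked points, $1 \leq a \leq g$. As $\Gamma$ is normal, we may conjugate and assume that $c$ is the standard curve around the first $2a+1$ points.

Then $T_c$ commutes with $\sigma_i$ for $i \neq 2a+1$. If $a < g$, it also commutes with the twist about the standard curve around the first $2a+2$ points. That curve lifts to the two boundary curves of a neighborhood of the chain representing $v_1,\dots,v_{2a+1}$. So its twist acts on $H$ as the square of the transvection along a vector $v' = v_1 \pm v_3 \pm \dots \pm v_{2a+1}$. The $N$th powers of all these braids lie in $\Gamma$ and commute with $T_c^2$, so they fix $\phi(T_c^2)$. Hence $\phi(T_c^2)$ is orthogonal to the $v_i$ with $i \neq 2a+1$, and also to $v'$ if $a < g$. These vectors span $H$, so $\phi(T_c^2) = 0$.

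Now let $Q \in J(k_N)$. It extends to a section of the Jacobian scheme over the smooth variety $U_N$. The exponential sequence $0 \ra H \ra \operatorname{Lie} J \ra J \ra 0$ of analytic sheaves assigns to $Q$ a class in $H^1(\Gamma,H)$, and we have just seen that this class is torsion. So $mQ = \exp(\zeta)$ for some $m \geq 1$ and some holomorphic section $\zeta$. For each $n \geq 1$, $\exp(\zeta/n)$ is a holomorphic section of the finite \'etale cover $[n]^{-1}(mQ) \ra U_N$, and so is algebraic. Thus $mQ$ is divisible by every $n$ in $J(k_N)$. But $\Gamma$ has no nonzero invariants in $H$, so $J$ has no constant part over $k_N$, and $J(k_N)$ is finitely generated by the Lang-N\'eron theorem. Hence $mQ = 0$. \qed

\begin{prop}
\label{TORSION}
Let $T$ be a torsion group with $r(T) \leq 2g$. There is an algebraic extension $k/k_0$ with $J(k) \cong T$.
\end{prop}
\pf Put $k_\infty = \bigcup_N k_N$. By Lemma \ref{RANKZERO}, $J(k_\infty) = H \otimes \Q/\Z$. The Galois group of $k_\infty/k_0$ is the closure of the image of $\mathcal{B}$ in $\Sp(H \otimes \widehat{\Z})$. Write $T = \bigoplus_{i=1}^{2g} T_i$ with $T_i \subset \Q/\Z$. Since the intersection form is unimodular, we may identify $T$ with
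\[ \{ v \in H \otimes \Q/\Z \mid \langle v,v_i \rangle \in T_i \text{ for all } i \}. \]
Let $k \subset k_\infty$ be the fixed field of the pointwise stabilizer of $T$. Then $T \subset J(k)$. If $v \notin T$, choose $i$ with $\langle v,v_i \rangle \notin T_i$. There is $c \in \widehat{\Z} = \End(\Q/\Z)$ which kills $T_i$ but not $\langle v,v_i \rangle$. Then $\tau_i^c$ fixes $T$ pointwise and moves $v$. So $J(k) = T$. \qed

\subsection{Putting points on the curve}
To delete a point we need it to lie on $C$, and not merely on $J$. Embed $C$ in $J$ by means of $O$.

\begin{prop}
\label{ONCURVE}
Let $B$ be an abelian group with $r(B) \leq 2g$, and let $b_1,\dots,b_n \in B$ be $\Z$-linearly independent. There is a field $K \supset k_0$ and an isomorphism $B \cong J(K)$ which carries each $b_i$ into $C(K)$.
\end{prop}
\pf By Proposition \ref{TORSION}, choose $k$ with $J(k) = B_{\tors}$. Keep the notation of the proof of Proposition \ref{GENERIC}, and consider only those $B'$ which contain $b_1,\dots,b_n$. Let $V(B') \subset W(B')$ be the closed subscheme of homomorphisms sending each $b_i$ into $C$. The maps $V(B'') \ra V(B')$ are base changes of the maps $W(B'') \ra W(B')$, so they are surjective. It is therefore enough to show that $V = V(B')$ is smooth and geometrically connected and that evaluation gives $B' \cong \Mor_k(V,J)$. For then $K = \varinjlim k(V(B'))$ has the required properties.

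Choose the splitting $B' = J(k) \oplus \Z^N$ so that the $b_i$ lie in $J(k) \oplus \Z^n$, where $\Z^n$ is spanned by the first $n$ basis vectors. Evaluation at the $b_i$ and at the last $N-n$ basis vectors is a map $J^N \ra J^N$ which is a translate of an isogeny. The scheme $V$ is the inverse image under this map of
\[ Z = C^n \times J^{N-n}. \]
Identify $\overline{k}$ with $\C$ as an abstract field, and work over it. Then $V \ra Z$ is an \'etale cover with finite abelian group $\Delta$. Since $\pi_1(Z) \ra \pi_1(J^N)$ is onto, $V$ is connected, and the inclusion $V \subset J^N$ is onto on $H_1(-,\Z)$.

We have $H^1(V,\C) = \bigoplus_\chi H^1(Z,\chi)$, where $\chi$ runs over the characters of $\Delta$, viewed as local systems on $Z$. The term $\chi = 1$ has dimension $2gN$. A nontrivial rank one local system has $H^0 = 0$; its $H^1$ has dimension $2g-2$ on $C$ and is zero on $J$. By the K\"unneth formula,
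\[ \dim H^1(Z,\chi) \leq 2g-2 \qquad (\chi \neq 1). \]
Let $M = \Hom(\Alb V,J)$, the lattice of morphisms $V \ra J$ modulo constants. Since $\End(J) = \Z$, Poincar\'e reducibility shows that the $\Delta$-equivariant pullback map
\[ M \otimes H^1(J,\C) \ra H^1(V,\C) \]
is injective. As $\dim H^1(J,\C) = 2g$, no nontrivial $\chi$ occurs in $M \otimes \C$, and $M$ has rank at most $N$.

Because $H_1(V,\Z) \ra H_1(J^N,\Z)$ is onto, the map $\Z^N = \Hom(J^N,J) \ra M$ is injective, and a vector whose image is divisible by an integer $d$ is itself divisible by $d$. Therefore $M = \Z^N$. So a $k$-morphism $V \ra J$ differs from an element of $\Z^N$ by a constant, which must be $k$-rational. That is, $\Mor_k(V,J) = J(k) \oplus \Z^N = B'$. \qed

\section{Proof of the Main Theorem}

\subsection{Part b)}
A finitely generated elliptic domain is contained in the local rings of all but finitely many primes of $k[E]$. By Facts I and II and (\ref{QUOT}), its class group has finite torsion rank.

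For the converse, let $k = F(t)$ and
\[ E: y^2+xy = x^3+t. \]
The $j$-invariant $-1/(t+432t^2)$ is transcendental over the prime field, so $\End(E) = \Z$. The ring $k[E]$ is a localization of the UFD $F[x,y]$, so $E(k) = 0$ by Fact I. If $r(A) = n < \infty$, Lemma \ref{LIFT} gives $A \cong B/\langle b_1,\dots,b_n \rangle$ with $B$ torsion-free and the $b_i$ nonzero. Proposition \ref{GENERIC} gives $K$ with $E(K) \cong B$. Regard the $b_i$ as points, and put
\[ D(x) = \prod_{i=1}^n (x-x(b_i)). \]
The primes of $K[E]$ containing $D$ are the points $\pm b_i$. So $\Pic(K[E][1/D]) \cong A$ by Fact II. Since $K[E]$ is the integral closure of $K[x]$ in the separable quadratic extension $K(E)/K(x)$, the last assertion follows by localizing.

For an arbitrary group $A$, we may instead write $A = B/B_0$ with $B$ free, and invert $x-x(b)$ for all nonzero $b \in B_0$. This is the form of Clark's theorem mentioned in $\S 1$.

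\subsection{Part a)}
The implication (ii) $\Rightarrow$ (i) is trivial, and (i) $\Rightarrow$ (iii) is Proposition \ref{BOUND}b). Assume (iii). If $r(A) < \infty$, then (ii) follows from part b). Otherwise $p > 1$, and we may enlarge $F$ to contain $\overline{\F}_p$. By Lemma \ref{SPLIT},
\[ A \cong A_0 \oplus A_1 \oplus \dots \oplus A_m, \qquad r(A_0) < \infty, \qquad A_j = (\Z/q_j\Z)^{(I_j)} \quad (j \geq 1), \]
where $m \geq 1$, the $q_j > 1$ are powers of $p$, and the $I_j$ are nonempty.

Part b) gives a field $K_0 \supset F$ and a curve $C_0$, the complement in $E$ of $O$ and finitely many other $K_0$-points, with $\Pic(C_0) \cong A_0$. For $j \geq 1$ put $K_j = K_{q_j,I_j}(K_0)$, with a separate set of variables for each $j$. Let $C_j = \Spec R_{K_j}[1/h]$ be the corresponding smooth curve of $\S 3$. It has a $K_j$-point. Each $K_j/K_0$ is a regular extension, so $K_1 \otimes_{K_0} \dots \otimes_{K_0} K_m$ is a domain. Let $K$ be its fraction field, and put
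\[ X_j = (C_0)_K \times \dots \times (C_j)_K. \]
We claim that $\Pic(X_j) \cong A_0 \oplus \dots \oplus A_j$.

The field $K$ is a directed union of finite towers over $K_0$ in which each step is the function field of a geometrically integral, geometrically rational curve. Every rational map from such a curve to $E$ is constant. So $E(K) = E(K_0)$, and $\Pic(X_0) \cong A_0$.

Let $j \geq 1$. The projection $X_j \ra X_{j-1}$ is smooth, has geometrically integral fibres and has a section. Hence, with $K' = K(X_{j-1})$, the sequence
\[ 0 \ra \Pic(X_{j-1}) \ra \Pic(X_j) \ra \Pic((C_j)_{K'}) \ra 0 \]
is exact. Let $F'$ be the fraction field of the tensor product over $K_0$ of the function fields $K_i(C_i)$ for $0 \leq i < j$ and the fields $K_i$ for $i > j$. Then $K' = K_{q_j,I_j}(F')$. Theorem \ref{FREE} holds over both $K_0$ and $F'$, with the same basis. So the composite
\[ A_j \cong \Pic(C_j) \ra \Pic(X_j) \ra \Pic((C_j)_{K'}) \]
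is an isomorphism. The sequence splits, and the claim follows by induction.

Thus $\Pic(X_m) \cong A$. Each $C_j$ carries regular functions of every sufficiently large degree: use monomials in $x,y$ on $C_0$, and monomials in $x,z$ on the others. Choose functions $\varphi_j$ whose degrees are distinct primes different from $p$. Lemma \ref{CUT} now yields a smooth geometrically integral affine curve with class group $A$. This proves (ii).

\subsection{Part c)}
The inequality is necessary by Proposition \ref{BOUND}a). Conversely, suppose $r(A) \leq 2g+n$, where $n = s-1$. By Lemma \ref{LIFT}, $A \cong B/\langle b_1,\dots,b_n \rangle$ with $r(B) \leq 2g$ and the $b_i$ independent. Proposition \ref{ONCURVE} gives a curve $C_{/K}$ of genus $g$ and an isomorphism $J(K) \cong B$ under which $b_i = [Q_i]-[O]$ for some $Q_i \in C(K)$. The points $O,Q_1,\dots,Q_n$ are distinct, because the $b_i$ are independent. By Facts I and II,
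\[ \Pic(C \setminus \{O,Q_1,\dots,Q_n\}) \cong B/\langle b_1,\dots,b_n \rangle \cong A. \]
The case $g = s = 1$ is the assertion about $E(K)$. \qed

\begin{thebibliography}{99}

\bibitem{ACampo} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979), 318--327.

\bibitem{Achet} R. Achet, \emph{Picard group of the forms of the affine line and of the additive group}, arXiv:1610.02240.

\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ $(n \geq 3)$ and $Sp_{2n}$ $(n \geq 2)$}, Publ. Math. IH\'ES 33 (1967), 59--137.

\bibitem{BMP} T. Brendle, D. Margalit and A. Putman, \emph{Generators for the hyperelliptic Torelli group and the kernel of the Burau representation at $t=-1$}, Invent. Math. 200 (2015), 263--310.

\bibitem{CP} G.W. Chang and G. Peruginelli, \emph{Geometric configuration of integrally closed Noetherian domains}, arXiv:2601.22314.

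\bibitem{Claborn} L. Claborn, \emph{Every abelian group is a class group}, Pacific J. Math. 18 (1966), 219--222.

\bibitem{Clark} P.L. Clark, \emph{Elliptic Dedekind domains revisited}, Enseign. Math. (2) 55 (2009), 213--225. Section numbers refer to arXiv:0805.1082.

\bibitem{GJRW} R. Guralnick, D.B. Jaffe, W. Raskind and R. Wiegand, \emph{On the Picard group: torsion and the kernel induced by a faithfully flat map}, J. Algebra 183 (1996), 420--455.

\bibitem{Hain} R. Hain, \emph{Torelli groups and geometry of moduli spaces of curves}, in: Current Topics in Complex Algebraic Geometry, MSRI Publ. 28, Cambridge Univ. Press, 1995, 97--143.

\bibitem{Kaplansky} I. Kaplansky, \emph{Infinite Abelian Groups}, revised edition, Univ. of Michigan Press, 1969.

\bibitem{LG} C.R. Leedham-Green, \emph{The class group of Dedekind domains}, Trans. Amer. Math. Soc. 163 (1972), 493--500.

\bibitem{Margulis} G.A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

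\bibitem{Rosen73} M. Rosen, \emph{$S$-units and $S$-class group in algebraic function fields}, J. Algebra 26 (1973), 98--108.

\bibitem{Rosen76} M. Rosen, \emph{Elliptic curves and Dedekind domains}, Proc. Amer. Math. Soc. 57 (1976), 197--201.

\bibitem{Samuel} P. Samuel, \emph{Lectures on Unique Factorization Domains}, Tata Institute of Fundamental Research, 1964.

\bibitem{Shioda} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan 24 (1972), 20--59.

\bibitem{Smertnig} D. Smertnig, \emph{Every abelian group is the class group of a simple Dedekind domain}, Trans. Amer. Math. Soc. 369 (2017), 2477--2491.

\end{thebibliography}

\end{document}
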